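# The braid group of a quantized current algebra as a limit of Lusztig automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ding and Khoroshkin on the braid group action on the Drinfeld currents of $U_q(\hat{\mathfrak g})$ and on the resulting factorization of the universal $R$-matrix. Their automorphisms turn out to be limits of Lusztig automorphisms conjugated by large shifts of the modes. Consequently no defining relation and no braid relation has to be verified on the currents.

## 0. Introduction

An affine Lie algebra can be described by Chevalley generators or by currents. Classically, the reflections of the underlying simple Lie algebra $\mathfrak g$ act simply in both descriptions. After quantization, Lusztig's automorphisms $L_i$ remain simple on the Chevalley generators, but they destroy the currents of Drinfeld's realization [Dr].

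Ding and Khoroshkin [DK] found automorphisms $T_i$ adapted to the currents, for $\mathfrak g$ simply laced. Their main theorem (Propositions 2, 7 and 8 of [DK], with the integral form from Proposition 3) has two parts. First, the $T_i$ define an action of the braid group, in which non-simple roots are represented by residues of products of currents. Second, Drinfeld's comultiplication extends to the $T_i$, and its universal $R$-matrix factorizes over the positive roots, each factor being both an infinite product and a series of contour integrals.

In [DK] the first part is referred to a direct verification in ranks two and three, and the second to identities for ordered exponential integrals. Later, the $R$-matrix was related to systems of cycles whose existence in higher rank was conjectured [DKP1], and the composed currents were studied through shuffle algebras [NT].

Our proof rests on one formula. Let $P_\lambda$ be the shift of modes by a weight $\lambda$. Up to a scalar on each graded piece,
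$$T_i=\lim_{(\lambda,\alpha_i)\to+\infty}P_{-s_i\lambda}\,L_i\,P_\lambda. \tag{0.1}$$
A limit of homomorphisms is a homomorphism, and in a product of the expressions (0.1) the inner shifts cancel. So the algebra relations and the braid relations are inherited from $L_i$, and only the limit has to be computed. The same limit, applied to Lusztig's formula for the coproduct of $L_i$, produces the rank one $R$-matrix. The cocycle and quasitriangularity identities then follow from a uniqueness lemma. We quote only standard facts about the Drinfeld–Jimbo presentation, listed in Section 1. None of them involves $T_i$, composed currents or Drinfeld's comultiplication.

The closest earlier idea is due to Khoroshkin and Tolstoy [KT], who obtained Drinfeld's comultiplication and the rank one product as limits of twists; see also [Da2], [N]. We reprove what we need from this. The effect of $L_i$ on the Cartan currents modulo raising operators is Chari's braid action [Ch], as shown in [FWW]. The passage from a reduced word to an $R$-matrix follows [KR], [LS]. We have not found (0.1) in the literature.

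The theorem is Propositions 1, 4, 5 and 6 below. Several signs and shifts in the arXiv text of [DK] must be corrected for it to hold; the Appendix lists them and explains why. We do not treat the Yangian transcription in [DK]. The Hopf structure on the $T_i$ means their comultiplication: no antipode for them is given in [DK] or here.

## 1. Currents and composed currents

Let $\mathfrak g$ be simply laced, with simple roots $\alpha_i$ ($i\in I$), $a_{ij}=(\alpha_i,\alpha_j)$, root lattice $Q\supset Q_+$, weight lattice $\Lambda$, fundamental weights $\omega_i$ and $\rho=\sum\omega_i$. Let $q\in\mathbb C^*$ with $|q|\ne1$, and put $\kappa=q-q^{-1}$, $C=q^c$.

The algebra $U=U_q(\hat{\mathfrak g})$ is generated by the central $C^{\pm1/2}$ and the modes of
$$e_i(z)=\sum e_{i,n}z^{-n},\quad f_i(z)=\sum f_{i,n}z^{-n},\quad K_i^\pm(z)=k_i^{\pm1}\exp\Big(\pm\kappa\sum_{n>0}a_{i,\pm n}z^{\mp n}\Big).$$
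Of Drinfeld's relations we display those used in calculations. Here $x^+=e$, $x^-=f$, and $K^\pm_{i,n}$ is the coefficient of $z^{-n}$:
$$k_ix^\pm_{j,m}k_i^{-1}=q^{\pm a_{ij}}x^\pm_{j,m},\qquad [a_{i,n},x^\pm_{j,m}]=\pm\frac{[na_{ij}]}{n}C^{\mp|n|/2}x^\pm_{j,m+n}, \tag{1.1}$$
$$[e_{i,m},f_{j,n}]=\delta_{ij}\,\kappa^{-1}\big(C^{(m-n)/2}K^+_{i,m+n}-C^{(n-m)/2}K^-_{i,m+n}\big), \tag{1.2}$$
$$(z-q^{\pm a_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm a_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z). \tag{1.3}$$
The algebra is graded by weight and degree, $U=\bigoplus U_{\nu,n}$, and is already generated by the $e_{i,n}$, $f_{i,n}$, $k_i^{\pm1}$, $C^{\pm1/2}$. We use four symmetries of the presentation.

- The shift $P_\lambda$ ($\lambda\in\Lambda$) sends $x^\pm_{j,n}$ to $x^\pm_{j,n\pm(\lambda,\alpha_j)}$ and $K_j^\pm(z)$ to $C^{\pm(\lambda,\alpha_j)}K^\pm_j(z)$.
- The automorphism $\chi_\lambda$ multiplies $U_{\nu,n}$ by $q^{(\lambda,\nu)}$.
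- The anti-isomorphism $\Omega$ between the algebras with parameters $q^{-1}$ and $q$ sends $x^\pm_j(z)\mapsto x_j^\mp(1/z)$, $K_j^\pm(z)\mapsto K_j^\mp(1/z)$, $C^{1/2}\mapsto C^{-1/2}$.
- The anti-automorphism $\eta$ (cf. [Mi]) sends $x_j^\pm(z)\mapsto x_j^\pm(1/z)$, $K_j^\pm(z)\mapsto K_j^\mp(1/z)$ and fixes $C^{1/2}$.

Note that $\Omega P_\lambda=P_\lambda\Omega$ and $\eta P_\lambda=P_{-\lambda}\eta$. For an automorphism $g$ and a comultiplication $D$, write $g^*D=(g\otimes g)^{-1}Dg$. Put $\exp_p(x)=\sum x^k/(k)_p!$ with $(k)_p=(p^k-1)/(p-1)$, and
$$\Theta_{i,n}=\exp_{q^2}(-\kappa\,f_{i,-n}\otimes e_{i,n}).$$

**Quoted facts.** These are stated in the sources over $\mathbb C(q)$ and hold, as usual, for $q$ not a root of unity. Sections 1–4 can be read in either setting.

**(A)** [Be, Theorem 4.7], [Da1]. $U$ is the Drinfeld–Jimbo algebra $U^-\otimes U^0\otimes U^+$, with $C^{1/2}$ adjoined. Here $E_i=e_{i,0}$ and $F_i=f_{i,0}$ for $i\in I$, and $E_0,F_0$ have degrees $1,-1$. Its comultiplication is $\Delta_0E_i=E_i\otimes1+k_i\otimes E_i$, $\Delta_0F_i=F_i\otimes k_i^{-1}+1\otimes F_i$. An element of $U$ that kills all integrable modules is zero [L, 3.5.4].

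**(B)** [Be, §§1–4]. Lusztig's automorphisms $L_i$ ($i\in I$) satisfy the braid relations and commute with $\Omega$. They map $U_{\nu,n}$ onto $U_{s_i\nu,n}$, send $k_\nu$ to $k_{s_i\nu}$, and satisfy
$$L_iE_i=-F_ik_i,\qquad L_iE_j=q^{-1}E_jE_i-E_iE_j,\qquad L_i^{-1}E_j=q^{-1}E_iE_j-E_jE_i\qquad(a_{ij}=-1).$$
If $a_{ij}=0$, then $L_iE_j=E_j$. The operator $L_{\omega_j}$ of the translation $\omega_j$ is $P_{-\omega_j}$ times the sign $o(j)^{(\omega_j,\nu)}$ on $U_{\nu,n}$, where $o(j)=\pm1$. It commutes with $L_i$ for $i\neq j$, and
$$L_iL_{\omega_i}^{-1}L_i=L_{\omega_i}\prod_{a_{ij}=-1}L_{\omega_j}^{-1}.$$

**(C)** [L, 37.3.2], [Be, §5]. One has $L_i^*\Delta_0=\mathrm{Ad}(\Theta_{i,0}^{-1})\Delta_0$. Iteration along a reduced word gives $L_{\omega_j}^*\Delta_0=\mathrm{Ad}(G_j^{-1})\Delta_0$. Here $G_j$ is a finite product of factors $\exp_{q^2}(-\kappa F_\beta\otimes E_\beta)$, one for each root $\beta=\gamma+m\delta$ with $\gamma>0$ and $0\le m<(\gamma,\omega_j)$, where $E_\beta\in U_{\gamma,m}$ and $F_\beta\in U_{-\gamma,-m}$. The only factor with $\gamma=\alpha_j$ is $\Theta_{j,0}$.

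By (B), $L_i$ commutes with $P_{\omega_j}$ for $j\ne i$. Using this, and applying the last relation of (B) to $f_{i,0}$, we get
$$L_ie_{j,n}=q^{-1}e_{j,n}e_{i,0}-e_{i,0}e_{j,n}\quad(a_{ij}=-1),\qquad L_ie_{i,1}=-Ck_i^{-1}f_{i,1}. \tag{1.4}$$
These formulas, (B) and their images under $\Omega$ give
$$\eta L_i\eta=L_i^{-1}. \tag{1.5}$$
Indeed, they show that $(\eta L_i)^2$ fixes the generators $x^\pm_{j,n}$ ($j\ne i$), $x^\pm_{i,0}$, $x^\pm_{i,\pm1}$ and $k_j$.

**The completion.** Call $n+(\lambda,\nu)$ the $\lambda$-degree of $U_{\nu,n}$. Let $J_{\lambda,N}$ be the left ideal generated by all elements of $\lambda$-degree at least $N$. Finite intersections of these ideals form a base of neighbourhoods of zero. Let $\widehat U$ be the direct sum of the completions of the $U_{\nu,n}$.

Every vector of a highest weight module is killed by some $J_{0,N}$, so $\widehat U$ acts on all such modules. The other ideals make the shifts continuous. The neighbourhoods are subspaces, so a sequence converges as soon as its successive differences tend to zero.

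For tensor powers we also allow series in the weights. Consider formal sums of tensors in $U_{\nu_1}\otimes\dots\otimes U_{\nu_r}$, of fixed total weight and total degree, whose *partial weights* $\nu_{a+1}+\dots+\nu_r$ ($1\le a<r$) stay in a translate of $Q_+$. Let $J_{\lambda,N}$ now mean the sum of the above ideals placed in the $r$ legs, taken componentwise. Completing as before, we obtain an algebra $A_r$, with $A_1=\widehat U$.

Multiplication is uniformly continuous, because for $y$ of total $\lambda$-degree $m$ and $N\geq0$,
$$J_{\lambda,rN+|m|}\;y\subset J_{\lambda,N}. \tag{1.6}$$
Indeed, in each term of $y$, either some leg has $\lambda$-degree at least $N$, or all legs have $\lambda$-degree at least $m-(r-1)N$. Similarly, in fixed total degree, a right factor of very positive degree in some leg amounts to a left factor of very negative degree in some leg. Hence $\Omega$ and $\eta$ are continuous.

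An element of $A_r$ is *unipotent* if its total weight and degree are zero, its partial weights lie in $Q_+$, and its component of weight $(0,\dots,0)$ is $1$. Such elements form a group.

**Composed currents.** Let $a_{ij}=-1$, and let $(x,y,\sigma)$ be $(e_i,e_j,q^{-1})$ or $(f_i,f_j,q)$. Put
$$:\!x(\sigma v)y(v)\!:\;=\lim_{N\to+\infty}(\sigma v)^{-N}x_N\,y(v). \tag{1.7}$$
Each mode converges, since (1.3) gives $x_{N+1}y_m-\sigma x_Ny_{m+1}=\sigma y_mx_{N+1}-y_{m+1}x_N$, which tends to zero when $N+m$ is fixed.

In a highest weight module, $x_Ny(v)$ is the sum of the residues of $w^{N-1}x(w)y(v)\,dw$ at $w=0$ and $w=\sigma v$. The first residue vanishes for large $N$. So (1.7) is the residue of $x(w)y(v)\,dw/w$ at its pole $w=\sigma v$, which is the composed current of [DK].

## 2. The automorphisms as limits

Consider the assignments
$$T_ie_i(z)=-f_i(C^{-1}z)\,K_i^+(C^{-1/2}z)^{-1},\qquad T_if_i(z)=-K_i^-(C^{-1/2}z)^{-1}e_i(C^{-1}z), \tag{2.1}$$
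together with $T_iK_i^\pm(z)=K_i^\pm(z)^{-1}$ and $T_iC^{1/2}=C^{1/2}$. For $a_{ij}=-1$ put
$$T_ie_j(z)=\;:\!e_i(qz)e_j(q^2z)\!:,\quad T_if_j(z)=\;:\!f_j(q^2z)f_i(qz)\!:,\quad T_iK_j^\pm(z)=K_i^\pm(qz)K_j^\pm(q^2z). \tag{2.2}$$
For $a_{ij}=0$ put $T_ix_j(z)=x_j(q^2z)$, where $x=e,f,K^\pm$.

**Proposition 1.** *The $T_i$ extend to continuous automorphisms of $\widehat U$, with $T_i^{-1}=\eta T_i\eta$. They satisfy the braid relations and*
$$T_i\chi_\mu=\chi_{s_i\mu}T_i,\qquad T_iP_\mu=P_{s_i\mu}\,T_i\,\chi_{-\mu-s_i\mu}. \tag{2.3}$$

Explicitly, the formula for the inverse gives
$$T_i^{-1}e_i(z)=-K_i^-(C^{1/2}z)^{-1}f_i(Cz),\qquad T_i^{-1}f_i(z)=-e_i(Cz)K_i^+(C^{1/2}z)^{-1},$$
$$T_i^{-1}e_j(z)=\;:\!e_j(q^{-2}z)e_i(q^{-1}z)\!:,\qquad T_i^{-1}f_j(z)=\;:\!f_i(q^{-1}z)f_j(q^{-2}z)\!:\qquad(a_{ij}=-1). \tag{2.4}$$

**Proof.** For $N=(\lambda,\alpha_i)$ define an automorphism of $U$ by
$$T_i^{(N)}=P_{-s_i\lambda}L_iP_\lambda S_N,\qquad S_N\big|_{U_{\nu,n}}=q^{-2n}(-q^{-N})^{(\alpha_i,\nu)}. \tag{2.5}$$
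It depends only on $N$, because $L_i$ commutes with $P_{\omega_j}$ for $j\ne i$. It commutes with $\Omega$ and maps $U_{\nu,n}$ onto $U_{s_i\nu,n}$. Therefore it maps $J_{\mu,M}$ onto $J_{s_i\mu,M}$, for every $N$.

*Step 1: three congruences.* We omit the index $i$ where possible and put
$$\phi_n=C^nf_n,\qquad h=C^{1/2}a_1,\qquad K_j^+(C^{-1/2}z)=\sum\psi_{j,n}z^{-n},\qquad K^+(C^{-1/2}z)^{-1}=\sum H_nz^{-n}.$$
Relations (1.1) and (1.2) become
$$[h,e_n]=[2]e_{n+1},\quad[h,\phi_n]=-[2]\phi_{n+1},\quad\kappa[e_m,\phi_n]=\psi_{m+n}\ \ (m+n>0),\quad[e_1,f_0]=kh. \tag{2.6}$$
Let $\equiv$ denote congruence modulo the left ideal $\mathfrak e$ generated by all $e_{j,m}$ with $j\in I$, $m\ge0$. This ideal is stable under right multiplication by $k_j^{\pm1}$ and by $a_{j,n}$, $n>0$. We claim that for $n\geq1$ and $a_{ij}=-1$,
$$Le_n\equiv-q^{2n}\sum_{m=1}^n\phi_mH_{n-m},\qquad L\psi_n\equiv q^{2n}H_n,\qquad L\psi_{j,n}\equiv\sum_{m=0}^nq^m\psi_m\psi_{j,n-m}. \tag{2.7}$$

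Denote the first sum by $X_n$. The case $n=1$ of the first congruence is (1.4). From $Le_1=-k^{-1}\phi_1$ and $Lf_0=-k^{-1}e_0$ we find
$$Lh=k\,[k^{-1}\phi_1,k^{-1}e_0]=-q^2h-\kappa[2]\,k^{-1}\phi_1e_0 .$$
Thus $\mathfrak e$ is stable under the commutator with $Lh$. By (2.6),
$$[h,X_n]=-[2](X_{n+1}-\phi_1H_n),\qquad\kappa e_0X_n\equiv\sum_{m=1}^n\psi_mH_{n-m}=-kH_n .$$
Since $k^{-1}\phi_1k=q^2\phi_1$, this gives $[Lh,X_n]\equiv q^2[2]X_{n+1}$, which is the induction step.

The second congruence follows from $L\psi_n=\kappa[Le_n,-k^{-1}e_0]\equiv-q^{2n}\kappa k^{-1}e_0X_n$.

For the third, put $u=Lf_{j,0}=qf_0f_{j,0}-f_{j,0}f_0$. By (1.1) and (1.2),
$$e_0u\equiv qf_{j,0}k,\qquad\kappa\,e_{j,n}u\equiv qf_0\psi_{j,n}-\psi_{j,n}f_0=-\kappa\sum_{m=1}^nq^m\phi_m\psi_{j,n-m}.$$
Since $Le_{j,n}\in\mathfrak e$, we have $L\psi_{j,n}\equiv\kappa(q^{-1}e_{j,n}e_0-e_0e_{j,n})u$. The first term yields the summand $m=0$ in (2.7), and the second yields the others.

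*Step 2: the limit.* Choose $\lambda$ with $-s_i\lambda=N\rho$. The ideal $P_{N\rho}\mathfrak e$ is generated by modes $e_{j,m}$ with $m\ge N$, so it tends to zero. Modulo this ideal, (2.7) and (1.4) give, for large $N$,
$$T_i^{(N)}e_n\equiv-\sum_{m=1-N}^n\phi_mH_{n-m},\qquad T_i^{(N)}e_{j,n}\equiv q^{N-2n}e_Ne_{j,n-N},$$
$$T_i^{(N)}\psi_n\equiv H_n,\qquad T_i^{(N)}\psi_{j,n}\equiv q^{-2n}\sum_{m=0}^nq^m\psi_m\psi_{j,n-m}.$$
As $N\to+\infty$ these converge to the formulas for $T_ie_i$, $T_ie_j$, $T_iK_i^+$ and $T_iK_j^+$. If $a_{ij}=0$, then $T_i^{(N)}x_j(z)=x_j(q^2z)$ exactly. The formulas for $f$ and $K^-$ follow by applying $\Omega$.

By (1.6), the $T_i^{(N)}$ converge on all of $U$ to a homomorphism $T_i$. They move the ideals $J_{\mu,M}$ in a way independent of $N$. Hence $T_i$ extends continuously to $\widehat U$, and $x_N\to x$ implies $T_i^{(N)}x_N\to T_ix$. In particular, limits may be composed.

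*Step 3: the relations.* By (1.5) and (2.5), $\eta T_i^{(N)}\eta=(T_i^{(N)})^{-1}$. So $T_i$ is invertible, with inverse $\eta T_i\eta$.

Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. Put $v_k=s_{i_{k+1}}\cdots s_{i_l}$ and $\gamma_k=v_k^{-1}\alpha_{i_k}$. The $\gamma_k$ are the positive roots that $w$ makes negative. Write the $k$-th factor below in the form (2.5) with the weight $v_k\lambda$. The inner shifts cancel, and on $U_{\nu,n}$ we get
$$T_{i_1}^{((\lambda,\gamma_1))}\cdots T_{i_l}^{((\lambda,\gamma_l))}=q^{-2ln}\prod_k\big(-q^{-(\lambda,\gamma_k)}\big)^{(\gamma_k,\nu)}\cdot P_{-w\lambda}L_wP_\lambda .$$
The right side depends only on $w$ and $\lambda$. Taking $\lambda=N\rho$ and $N\to+\infty$ shows that $T_w=T_{i_1}\cdots T_{i_l}$ depends only on $w$. This is the assertion of the braid relations.

The first relation in (2.3) expresses $T_i\widehat U_{\nu,n}=\widehat U_{s_i\nu,n}$. The second is the limit of the identity $T_i^{(N)}P_\mu=P_{s_i\mu}T_i^{(N+(\mu,\alpha_i))}\chi_{-\mu-s_i\mu}$, which is read off from (2.5). ∎

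Thus $T_i,P_\lambda,\chi_\lambda$ give an action of the semidirect product $\mathcal W$ of the braid group with $\Lambda\times\Lambda$. Modulo the Cartan conjugations $\chi_\lambda$, this group is the semidirect product of the braid group with the weight lattice. The $T_i$ preserve degrees, so they also act on the completion defined by highest weight modules alone.

Let $\mathcal N^\pm\subset\widehat U$ be the closed subalgebra generated by the $x^\pm_{j,n}$. It is stable under $\eta$.

**Proposition 2.** *If $w\alpha_j>0$, then $T_wx^\pm_{j,n}\in\mathcal N^\pm$. If $w\alpha_j=\alpha_{j'}$, then there is an integer $m$ such that $T_wx_j(z)=x_{j'}(q^mz)$ for all $x=e,f,K^\pm$.*

**Proof.** For $a_{ij}=-1$, formulas (2.2) and (2.4) show that $T_ix_j(z)=T_j^{-1}x_i(q^3z)$. Hence $T_jT_ix_j(z)=x_i(q^3z)$.

Now we use the usual induction on length [J, 8.20]. For $w\ne1$ choose $i$ with $w\alpha_i<0$. Write $w=w'u$ with $u\in\langle s_i,s_j\rangle$ and $w'\alpha_i,w'\alpha_j>0$; the lengths add. Then $u\neq1$ and $u\alpha_j>0$. So either $u=s_i$, or $a_{ij}=-1$ and $u=s_js_i$. Both assertions hold for $u$, with only the indices $i,j$ involved, and $u\alpha_j$ is simple if $w\alpha_j$ is. It remains to apply the induction hypothesis to $w'$. ∎

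## 3. A simple reflection and the comultiplication

Write $C_1=C\otimes1$ and $C_2=1\otimes C$. Drinfeld's comultiplication is
$$\Delta e_i(z)=e_i(z)\otimes1+K_i^-(zC_1^{1/2})\otimes e_i(zC_1),\qquad\Delta f_i(z)=1\otimes f_i(z)+f_i(zC_2)\otimes K_i^+(zC_2^{1/2}),$$
$$\Delta K_i^\pm(z)=K_i^\pm(zC_2^{\pm1/2})\otimes K_i^\pm(zC_1^{\mp1/2}).$$
It preserves total weight and degree, so it extends continuously to $\widehat U$. Since $\Theta_{i,n}\to1$ as $n\to\pm\infty$, the product
$$\overline{\mathcal R}_i=\cdots\Theta_{i,-1}\,\Theta_{i,0}\,\Theta_{i,1}\cdots \tag{3.1}$$
converges to a unipotent element of $A_2$.

**Proposition 3.** *One has $T_i^*\Delta=\mathrm{Ad}(\overline{\mathcal R}_i)\Delta$.*

**Proof.** Put $\Delta_\lambda=P_\lambda^*\Delta_0$. Rescalings of the graded pieces by a character commute with $\Delta_0$, so (B) and (C) give
$$\Delta_\lambda=\mathrm{Ad}\big((P_{-\lambda}\otimes P_{-\lambda})G_j\big)\,\Delta_{\lambda-\omega_j}. \tag{3.2}$$
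The shifted factor attached to $\gamma+m\delta$ tends to $1$ as $(\lambda,\gamma)\to-\infty$, since its second leg involves an element of degree $m-(\lambda,\gamma)$.

Fix $x\in U$. By (3.2) and (1.6), $\Delta_\lambda(x)$ converges when some of the coordinates $(\lambda,\alpha_j)$ tend to $-\infty$ independently and the others stay fixed. Indeed, every root $\gamma$ occurring in $G_j$ contains $\alpha_j$, so each far step in a moving coordinate is small.

Let $\Delta_\infty$ be the limit when all coordinates move. Let $D_n$ be the limit when $(\lambda,\alpha_i)=n$ is fixed and all other coordinates move. For $j=i$, only the factor with $\gamma=\alpha_i$ survives in (3.2). Hence
$$D_n=\mathrm{Ad}(\Theta_{i,-n})D_{n-1},\qquad\lim_{n\to-\infty}D_n=\Delta_\infty. \tag{3.3}$$

We next show that $\Delta_\infty=\Delta$, in the notation (2.6). Put $D=D_{-1}$. For $(\lambda,\alpha_i)=-1$ we have $P_\lambda e_1=E_i$, which determines $De_1$. Also $Df_0=\mathrm{Ad}(\Theta_{i,0}^{-1})\Delta_0F_i=(L_i^*\Delta_0)F_i$. Therefore
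$$De_1=e_1\otimes1+Ck\otimes e_1,\qquad Df_0=f_0\otimes k+1\otimes f_0,$$
and $kh=[e_1,f_0]$ gives
$$Dh=h\otimes1+C\otimes h-\kappa[2]\,Cf_0\otimes e_1 .$$
The left ideal $U\otimes\sum_{m\ge1}Ue_m$ is stable under the commutator with $Dh$. Modulo this ideal,
$$D\phi_n\equiv Y_n:=C^n\otimes\phi_n+\sum_{m=0}^nC^{n-m}\phi_m\otimes\psi_{n-m}\qquad(n\geq0).$$
This follows by induction from $[Dh,Y_n]\equiv-[2]Y_{n+1}$. In that congruence the last term of $Dh$ supplies the summand $m=0$ of $Y_{n+1}$, and the first two terms supply the rest.

Shifting by $N\omega_i$, we obtain
$$D_{-1-N}f_n\equiv1\otimes f_n+\sum_{m=-N}^nf_m\otimes C^{-n}\psi_{n-m}\pmod{U\otimes\textstyle\sum_{m>N}Ue_m}.$$
The limit is $\Delta f_n$. Both $\Delta_\lambda$ and $\Delta$ commute with $\Omega$ up to the flip of legs, so the same holds for $e_n$. As $i$ was arbitrary, $\Delta_\infty=\Delta$.

Finally, let $(\lambda,\alpha_i)=N$. By (2.5) and (C),
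$$(T_i^{(N)})^*\Delta_{s_i\lambda}=P_\lambda^*L_i^*\Delta_0=\mathrm{Ad}(\Theta_{i,-N}^{-1})\Delta_\lambda .$$
Send the other coordinates of $\lambda$ to $-\infty$. By (3.3),
$$(T_i^{(N)})^*D_{-N}=D_{N-1}=\mathrm{Ad}(\Theta_{i,1-N}\cdots\Theta_{i,N-1})\,D_{-N}.$$
All the $D_n$ map $J_{\mu,2M}$ into $J_{\mu,M}$, so we may let $N\to+\infty$. This proves the claim on $U$, and by continuity on $\widehat U$. ∎

## 4. The extended comultiplication and the universal $R$-matrix

The identities of this section come from the following analogue of the uniqueness of the quasi-$R$-matrix [L, 4.1.2]. Write $\Delta^{(2)}=\Delta$ and $\Delta^{(3)}=(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$.

**Lemma.** *Let $r=2$ or $3$. A unipotent element $Z\in A_r$ that commutes with $\Delta^{(r)}(U)$ equals $1$.*

**Proof.** First let $x\in U$ have weight $\nu$ with $(\nu,\alpha_j)>0$, and suppose that $x$ commutes with $F_j$. We claim that $x=0$. In an integrable module take $v$ with $E_jv=0$ and $k_jv=q^mv$. Then $F_j^{m+1}xv=xF_j^{m+1}v=0$. But $xv$ has $\mathfrak{sl}_2$-weight at least $m+1$, and $F_j^{m+1}$ is injective on such weight spaces. So $xv=0$. The vectors $F_j^sv$ span the module, and $x=0$ by (A). The same argument applies when $(\nu,\alpha_j)<0$ and $x$ commutes with $E_j$.

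Suppose $Z\neq1$. Let $Z_*$ be a nonzero component of $Z-1$, of weight $(\nu_1,\dots,\nu_r)$, with the least total height of partial weights. The lowest component of $\Delta^{(r)}f_{j,m}$ is $f_{j,m}$ in the last leg, and that of $\Delta^{(r)}e_{j,m}$ is $e_{j,m}$ in the first leg. By minimality, $Z_*$ commutes with all these elements. Moreover $\nu_r$ and $-\nu_1$ lie in $Q_+$ and are not both zero. Assume $\nu_r\ne0$, the other case being symmetric, and choose $j$ with $(\nu_r,\alpha_j)>0$.

By the triangular decomposition, $J_{0,N}=U^-U^0U^+_{\ge N}$, where the subscript denotes degree. Its complement $U'=U^-U^0U^+_{<N}$ is stable under left and right multiplication by $E_j,F_j$ for $j\in I$. So the class of $Z_*$ modulo $J_{0,N}$ is a finite tensor in $U'^{\otimes r}$ that commutes with $F_j$ in the last leg. By the first paragraph it vanishes.

The same applies to $P_\lambda^{\otimes r}Z_*$. Thus $Z_*$ vanishes modulo every $J_{\lambda,N}$, a contradiction. ∎

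For a reduced word $w=s_{i_1}\cdots s_{i_l}$, with $v_k$ and $\gamma_k$ as in Section 2, define the composed root currents
$$\check e_{\gamma_k}(z)=T_{v_k}^{-1}e_{i_k}(z),\qquad\check f_{\gamma_k}(z)=T_{v_k}^{-1}f_{i_k}(z).$$
Let $\overline{\mathcal R}_{\gamma_k}$ be the product (3.1) formed from their modes, and put
$$\overline{\mathcal R}_w=\overline{\mathcal R}_{\gamma_1}\cdots\overline{\mathcal R}_{\gamma_l}.$$
Since $T_v^{-1}=\eta T_{v^{-1}}\eta$, Proposition 2 shows that the two legs of $\overline{\mathcal R}_w$ lie in $\mathcal N^-$ and $\mathcal N^+$. Hence $\overline{\mathcal R}_w$, $(\Delta\otimes1)\overline{\mathcal R}_w$ and $(1\otimes\Delta)\overline{\mathcal R}_w$ are unipotent.

**Proposition 4.** *The formulas*
$$\Delta(T_i)=(T_i\otimes T_i)\overline{\mathcal R}_i,\qquad\Delta(P_\lambda)=P_\lambda\otimes P_\lambda,\qquad\Delta(\chi_\lambda)=\chi_\lambda\otimes\chi_\lambda$$
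*respect the defining relations of $\mathcal W\ltimes\widehat U$ and are coassociative and counital. Precisely:*

(a) *$T_w^*\Delta=\mathrm{Ad}(\overline{\mathcal R}_w)\Delta$, and $\overline{\mathcal R}_w$ does not depend on the reduced word.*

(b) *$P_\lambda^*\Delta=\chi_\lambda^*\Delta=\Delta$, and $P_\lambda\otimes P_\lambda$ and $\chi_\lambda\otimes\chi_\lambda$ fix $\overline{\mathcal R}_i$.*

(c) *$\overline{\mathcal R}_w^{12}\,(\Delta\otimes1)\overline{\mathcal R}_w=\overline{\mathcal R}_w^{23}\,(1\otimes\Delta)\overline{\mathcal R}_w$, and $(\varepsilon\otimes1)\overline{\mathcal R}_w=(1\otimes\varepsilon)\overline{\mathcal R}_w=1$.*

**Proof.** Iterating Proposition 3 gives the formula in (a) for each reduced word. By Proposition 1, $T_w^*\Delta$ does not depend on the word. So the ratio of the tensors attached to two words commutes with $\Delta(U)$, and it equals $1$ by the Lemma.

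Part (b) and the counit identities are visible from the formulas; a shift only renumbers the factors in (3.1).

The two sides of the cocycle identity are unipotent. Both conjugate $\Delta^{(3)}$ into the iterate of the coassociative map $T_w^*\Delta$. By the Lemma they agree. ∎

A non-reduced product such as $\Delta(T_i)^2$ involves series running in opposite directions. It is to be read on tensor products of graded modules in which every $\lambda$-degree is bounded above, for instance integrable highest weight modules. There all these series terminate.

We now introduce the Cartan factor. Let $t=\sum h_i\otimes h^i$ be the canonical tensor of the Cartan subalgebra of $\mathfrak g$, let $d$ be the degree operator, and let $(d^{(n)}_{ij})$ be the inverse of the matrix $([na_{ij}])$. Put
$$M=q^{(c\otimes d+d\otimes c)/2},\qquad\Xi=\kappa\sum_{n>0}\sum_{i,j}n\,d_{ij}^{(n)}a_{i,n}\otimes a_{j,-n},\qquad\mathcal K=q^{-t}M^{-1}e^{-\Xi}M^{-1}.$$
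The series $e^{-\Xi}$ converges in $A_2$. The commuting symbols $q^t$ and $M$ are adjoined to $A_2$, and likewise to $A_3$. For $x\in U_{\nu,n}$ they conjugate $x\otimes1$ into $x\otimes k_\nu$ and $x\otimes C^{n/2}$ respectively, and they act symmetrically on $1\otimes x$.

**Proposition 5.** *For any reduced word of the longest element $w_0$, the tensor*
$$\mathcal R=\mathcal K\,\overline{\mathcal R}_{\gamma_1}\cdots\overline{\mathcal R}_{\gamma_l}$$
*is the universal $R$-matrix:*
$$\mathcal R\Delta(x)\mathcal R^{-1}=\Delta^{op}(x),\qquad(\Delta\otimes1)\mathcal R=\mathcal R^{13}\mathcal R^{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12}.$$
*It is the only solution of the first equation with $\mathcal K^{-1}\mathcal R$ unipotent.*

**Proof.** Let $\Delta'$ be Drinfeld's second comultiplication. It agrees with $\Delta$ on $K_j^\pm$, and
$$\Delta'e_j(z)=e_j(z)\otimes1+K_j^+(zC_1^{-1/2})\otimes e_j(zC_1^{-1}),\qquad\Delta'f_j(z)=1\otimes f_j(z)+f_j(zC_2^{-1})\otimes K_j^-(zC_2^{-1/2}).$$
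Applying $\Delta$ to (2.1) gives
$$\Delta T_je_j(z)=T_je_j(z)\otimes1+K_j^+(zC_1^{-1/2})^{-1}\otimes T_je_j(zC_1^{-1}).$$
Together with the image of this identity under $\Omega$, it shows that $T_j^*\Delta=\Delta'$ on the currents with index $j$.

For a given $j$, write $w_0=s_{j'}w$, where $\alpha_{j'}=-w_0\alpha_j=w\alpha_j$. By Proposition 2, $T_w$ only relabels the currents with index $j$ and rescales their argument. Hence $T_{w_0}^*\Delta=\Delta'$, and Proposition 4(a) gives
$$\mathrm{Ad}(\overline{\mathcal R}_{w_0})\Delta=\Delta'.$$

Next, by (1.1), conjugation by $e^\Xi q^t$ acts as follows:
$$x_j^\pm(z)\otimes1\mapsto x_j^\pm(z)\otimes K_j^-(zC_1^{\mp1/2})^{\mp1},\qquad1\otimes x_j^\pm(z)\mapsto K_j^+(zC_2^{\pm1/2})^{\pm1}\otimes x_j^\pm(z).$$
It fixes $K_j^+\otimes1$ and $1\otimes K_j^-$. Conjugation by $M$ multiplies the arguments in the first leg by $C_2^{-1/2}$, and those in the second by $C_1^{-1/2}$. Applying $M$, then $e^\Xi q^t$, then $M$ to $\Delta^{op}e_j(z)$ and $\Delta^{op}f_j(z)$, we get $\mathcal K^{-1}\Delta^{op}\mathcal K=\Delta'$. This proves the first equation, and uniqueness follows from the Lemma.

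The formula $\Delta a_{j,n}=a_{j,n}\otimes C^{-|n|/2}+C^{|n|/2}\otimes a_{j,n}$ gives
$$(\Delta\otimes1)\mathcal K=\mathcal K^{13}\mathcal K^{23},\qquad(1\otimes\Delta)\mathcal K=\mathcal K^{13}\mathcal K^{12}.$$
Conjugation by $\mathcal K$ preserves the weights of the legs. So $(\Delta\otimes1)\mathcal R$ and $\mathcal R^{13}\mathcal R^{23}$ are both of the form $\mathcal K^{13}\mathcal K^{23}$ times a unipotent element. By the first equation, both conjugate $\Delta^{(3)}(x)=x_{(1)}\otimes x_{(2)}\otimes x_{(3)}$ into $x_{(2)}\otimes x_{(3)}\otimes x_{(1)}$. They are equal by the Lemma.

The same argument, with $\mathcal K^{13}\mathcal K^{12}$ and $x_{(3)}\otimes x_{(1)}\otimes x_{(2)}$, proves the last equation. ∎

## 5. The integral form

It remains to write each factor as an ordered exponential integral. The contour prescription of [DK] puts the poles $z_a=q^{-2}z_b$ inside and the poles $z_a=q^2z_b$ outside. For $|q|>1$ this is the unit torus. For $|q|<1$ we understand the integral by analytic continuation in $q$, which the proof shows to exist; explicit cycles are discussed in [DKP1].

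**Proposition 6.** *On a tensor product of graded modules with degrees bounded above, in particular of highest weight modules,*
$$\overline{\mathcal R}_\gamma=\sum_{k\ge0}\frac{(-\kappa)^k}{k!}\oint\check f_\gamma(z_1)\cdots\check f_\gamma(z_k)\otimes\check e_\gamma(z_1)\cdots\check e_\gamma(z_k)\prod_a\frac{dz_a}{2\pi iz_a}.$$

**Proof.** This class of modules is stable under twisting by $T_v$, so we may assume that $\gamma$ is simple. Put $p=q^2$ and
$$W_p(z)=\prod_{a<b}\frac{1-z_b/z_a}{1-pz_b/z_a}.$$
Take a homogeneous matrix coefficient of $\prod_{a<b}(z_a-pz_b)\,e(z_1)\cdots e(z_k)$. It is antisymmetric by (1.3). Its powers of $z_k$ are bounded below, hence so are its powers of every variable, and it is a Laurent polynomial (cf. [E]). The same holds for $f$ with $1/p$ in place of $p$. Thus
$$\langle e(z_1)\cdots e(z_k)\rangle=E\,W_p,\qquad\langle f(z_1)\cdots f(z_k)\rangle=F\,W_{1/p},$$
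where $E,F$ are symmetric Laurent polynomials and the $W$'s are expanded in $z_b/z_a$, $a<b$.

For integers $\mu_1\ge\dots\ge\mu_k$, let $v_\mu=\prod(m)_p!$, the product over the multiplicities $m$ in $\mu$. Let
$$\Pi_\mu=v_\mu^{-1}\sum_{\sigma\in S_k}\sigma\big(z^\mu/W_p\big)$$
be the Hall–Littlewood polynomial. It is the monomial symmetric polynomial of type $\mu$ plus terms lower in dominance order [Ma, III.1–2]. In particular the $\Pi_\mu$ form a basis. These polynomials also appear in [DKP2], in a related calculation.

We recall their orthogonality. Let $c_{\mu\mu'}$ be the coefficient of $z^{\mu'}$ in $\Pi_\mu W_p$, for nonincreasing $\mu'$. By triangularity $c_{\mu\mu}=1$, and $c_{\mu\mu'}=0$ unless $\mu'\le\mu$. For $|p|<1$, the number $k!\,c_{\mu\mu'}/v_{\mu'}$ is the average over the torus of $\Pi_\mu(z)\Pi_{\mu'}(1/z)W_p(z)W_p(1/z)$, which is symmetric in $\mu,\mu'$. So $c_{\mu\mu'}=\delta_{\mu\mu'}$ for all $p$, and therefore
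$$E=\sum_\mu\langle e_{-\mu_1}\cdots e_{-\mu_k}\rangle\,\Pi_\mu .$$

The function $W_pW_{1/p}$ is symmetric. Hence for $|p|>1$ the $k!$ terms of $\Pi_\mu$ contribute equally, and
$$\frac1{k!}\oint F\,\Pi_\mu\,W_pW_{1/p}\prod_a\frac{dz_a}{2\pi iz_a}=\frac1{v_\mu}\oint z^\mu F\,W_{1/p}\prod_a\frac{dz_a}{2\pi iz_a}=\frac1{v_\mu}\,[z^{-\mu}]\big(FW_{1/p}\big).$$
For a fixed polynomial $F$, the right side is rational in $p$, with poles only at zero and at roots of unity. This provides the continuation to $|p|<1$.

The last coefficient is $\langle f_{\mu_1}\cdots f_{\mu_k}\rangle$. So the $k$-th term of the series equals
$$(-\kappa)^k\sum_\mu v_\mu^{-1}\,f_{\mu_1}\cdots f_{\mu_k}\otimes e_{-\mu_1}\cdots e_{-\mu_k},$$
which is the component of weight $(-k\gamma,k\gamma)$ of (3.1). ∎

## Appendix. Normalizations

Our formulas differ from those in Sections 1–2 of the arXiv text of [DK] in five places.

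1. *Signs in (2.1).* They are absent in [DK]. Omitting them composes $T_i$ with the sign $(-1)^{(\omega_i,\nu)}$. The result is still an automorphism, but on a chain $i-j-k$ the two sides of the braid relation for $i,j$ then differ by a sign on $e_k(z)$.

2. *Residues.* We always take the residue in the argument of the left factor. For $T_if_j$ and $T_i^{-1}e_j$ this reverses the sign of the contour formulas in [DK], and it agrees with the $\delta$-function formula given there for $f_{\alpha+\beta}$. The opposite sign would violate (1.2).

3. *Orthogonal roots.* In [DK] their currents are left fixed. On a chain $i-j-k$, the formula for $T_iK_j^\pm$ and the relation between $K_j^\pm$ and $e_k$ force the shift $z\mapsto q^2z$.

4. *Shifts of $K^\pm$.* Relation (1.2) forces $P_{\omega_j}K_j^\pm=C^{\pm1}K_j^\pm$, rather than $C^{\mp1}K_j^\pm$.

5. *The factor $\chi$ in (2.3).* It cannot be dropped. For $a_{ij}=-1$, formula (2.2) gives $P_{\omega_j}T_ie_j(z)=q^2z\,T_ie_j(z)$, whereas $T_iP_{\omega_j}e_j(z)=z\,T_ie_j(z)$.

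## References

[Be] J. Beck, *Braid group action and quantum affine algebras*, Commun. Math. Phys. 165 (1994), 555–568.

[Ch] V. Chari, *Braid group actions and tensor products*, arXiv:math/0106241.

[Da1] I. Damiani, *From the Drinfeld realization to the Drinfeld–Jimbo presentation of affine quantum algebras: injectivity*, Publ. RIMS 51 (2015), 131–171.

[Da2] I. Damiani, *On the Drinfeld coproduct*, Pure Appl. Math. Q. 20 (2024).

[DK] J. Ding, S. Khoroshkin, *Weyl group extension of quantized current algebras*, Transform. Groups 5 (2000), 35–59; arXiv:math/9804139. Numbering refers to the arXiv text.

[DKP1] J. Ding, S. Khoroshkin, S. Pakuliak, *Integral presentations for the universal R-matrix*, arXiv:math/0008226.

[DKP2] J. Ding, S. Khoroshkin, S. Pakuliak, *Factorization of the universal R-matrix for $U_q(\widehat{sl}_2)$*, arXiv:math/0008227.

[Dr] V. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988), 212–216.

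[E] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000), 111–120.

[FWW] N. Friesen, A. Weekes, C. Wendlandt, *Braid group actions, Baxter polynomials, and affine quantum groups*, arXiv:2401.06402.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.

[KR] A. N. Kirillov, N. Reshetikhin, *q-Weyl group and a multiplicative formula for universal R-matrices*, Commun. Math. Phys. 134 (1990), 421–431.

[KT] S. Khoroshkin, V. Tolstoy, *Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan–Weyl realizations for quantum affine algebras*, arXiv:hep-th/9404036.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[LS] S. Levendorskii, Ya. Soibelman, *Some applications of the quantum Weyl groups*, J. Geom. Phys. 7 (1990), 241–254.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

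[Mi] K. Miki, *Toroidal braid group action and an automorphism of toroidal algebra $U_q(sl_{n+1,tor})$*, Lett. Math. Phys. 47 (1999), 365–378.

[N] A. Neguț, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.

[NT] A. Neguț, A. Tsymbaliuk, *Fusion and specialization for type ADE shuffle algebras*, arXiv:2408.02411.
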